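\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{ytableau}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Cl}{\mathcal{C}\ell}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{center}
{\Large\bf Gram--Schmidt orthogonalization and the tableau basis\\[1mm]
for the simple $\osp(1|2n)$-modules $L(p)$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Bisbo and Van der Jeugt constructed a basis for the paraboson Fock space $L(p)$ that is adapted to the subalgebra $\gl(n)\subset\osp(1|2n)$, and gave two formulas for its elements. We give a short proof of their theorem that uses no characters, matrix elements or previously known bases. When the creation operators are realized as vectors in a Clifford algebra, every $\gl(n)$-highest weight vector is a single monomial in their Gram--Schmidt orthogonalizations. The decomposition of $L(p)$ can be read off from this. The two formulas and the basis property then come from comparing coefficients in one generating function. We add an application to raising operators and an example with $n=3$.
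\end{abstract}

\section{Introduction}

For a positive integer $p$, the Fock space of $n$ parabosons of order $p$ is the simple $\osp(1|2n)$-module $L(p)$ of lowest weight $(\frac p2,\dots,\frac p2)$, see \cite{Green,GP}. Bisbo and Van der Jeugt \cite{BV} found a basis for $L(p)$, indexed by semistandard Young tableaux with at most $p$ rows, whose members each lie in a simple $\gl(n)$-submodule. Each member is both a Young symmetrized polynomial in the creation operators applied to the vacuum, and a monomial in root vectors of $\gl(n)$ applied to a highest weight vector.

Their proof rests on three earlier theorems. The decomposition under $\gl(n)$ comes from the character formula of \cite{LSV}, which is derived there from explicit matrix elements. The non-vanishing of the highest weight vectors comes from a variant of the basis theorem of \cite{BDV}. The basis property comes from the monomial bases of \cite{MY}. The two formulas are then matched by applying root vectors one at a time.

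Shorter routes to the decomposition are known. The multiplicities can be bounded by expanding the character of the algebra of creation operators with Littlewood's identity for $\sum_\lambda s_\lambda$, see \cite{LSV,LP}. The work closest to ours is that of Drensky and Koshlukov \cite{DK} on weak polynomial identities. They decompose the algebra generated by generic vectors in a Clifford algebra, which is $L(p)$ in another language. They find the same highest weight vectors and show that these are non-zero by evaluation at an orthogonal basis, as we shall do. Their proof of multiplicity one uses three lemmas, proved by induction, that move variables through alternating sums.

Our aim is to prove the whole basis theorem of \cite{BV} from elementary highest weight theory. The main point is that a highest weight vector does not change when its arguments are orthogonalized, and that orthogonal vectors anticommute. This gives multiplicity one, the non-vanishing and the bound on the number of rows together, with no symmetric function identity and no induction. Reducing the arguments of a highest weight vector to a normal form is a familiar device in invariant theory, see \cite{Howe}, but we know of no earlier use of this argument for $L(p)$.

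The rest of the theorem concerns $\gl(n)$ alone and is in substance the semistandard basis theorem of Carter and Lusztig \cite{CL}. We derive it in full from one generating function. The leading word argument used there is classical, and the straightening relation is a generating function form of the usual one for Weyl modules \cite{ABW}.

Section~\ref{sec2} fixes notation and states the theorem. Section~\ref{sec3} contains the entire proof. Section~\ref{sec4} applies the same idea to the raising operators of \cite{BV}, and Section~\ref{sec5} works out an example. The explicit formulas in the Mickelsson--Zhelobenko algebra given in \cite{BV} are separate results, which we do not treat.

\section{The Lie superalgebra $\osp(1|2n)$ and the modules $L(p)$}
\label{sec2}

We first recall the algebra and the module. We then attach vectors to Young tableaux, mostly in the notation of \cite{BV}, and state the theorem.

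\subsection{Definitions}

By \cite{GP}, $\osp(1|2n)$ has a presentation with odd generators $B_1^\pm,\dots,B_n^\pm$ and relations
\begin{equation}
\label{rel}
[\{B_i^\xi,B_j^\eta\},B_l^\epsilon]=(\epsilon-\eta)\delta_{jl}B_i^\xi+(\epsilon-\xi)\delta_{il}B_j^\eta
\qquad(\xi,\eta,\epsilon=\pm1).
\end{equation}
The elements $E_{ij}=\frac12\{B_i^+,B_j^-\}$ are the standard basis of a subalgebra $\gl(n)$, and $[E_{ij},B_l^+]=\delta_{jl}B_i^+$. Up to isomorphism, $L(p)$ is the only simple module containing a vector $v_0\neq0$ with
\[
B_i^-v_0=0,\qquad E_{ii}v_0=\tfrac p2v_0,\qquad E_{ij}v_0=0\quad(i>j).
\]
A $\gl(n)$-highest weight vector is a non-zero weight vector killed by all $E_{ij}$ with $i<j$.

\subsection{Young tableaux and the basis theorem}

Let $\mathbb P$ be the set of partitions $\lambda=(\lambda_1,\dots,\lambda_n)$. We write $\ell(\lambda)$ for the number of non-zero parts and $\lambda'$ for the conjugate partition. Let $\mathbb E(\lambda)$ be the set of all fillings of the diagram of $\lambda$ with entries in $\{1,\dots,n\}$, and let $A(k,l)$ be the entry of $A$ in row $k$ and column $l$. The subset $\mathbb Y(\lambda)$ consists of the semistandard fillings, whose rows increase weakly and whose columns increase strictly.

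The exponent matrix of $A\in\mathbb E(\lambda)$ is the $n\times n$ matrix $\gamma_A$ in which $(\gamma_A)_{ij}$ counts the entries $i$ in row $j$ of $A$. Its column sums are $\lambda_1,\dots,\lambda_n$. A semistandard tableau is determined by its exponent matrix, and that matrix is lower triangular. We put $\lambda!=\prod_i\lambda_i!$, $\gamma!=\prod_{i,j}\gamma_{ij}!$, $\diag(\gamma)!=\prod_i\gamma_{ii}!$ and
\begin{equation}
\label{Egamma}
E^\gamma=E_{21}^{\gamma_{21}}\,\big(E_{31}^{\gamma_{31}}E_{32}^{\gamma_{32}}\big)\cdots\big(E_{n1}^{\gamma_{n1}}\cdots E_{n,n-1}^{\gamma_{n,n-1}}\big).
\end{equation}

Let $F=\C\langle t_1,\dots,t_n\rangle$ be the free associative algebra, and define
\[
\pi\colon F\to L(p),\qquad \pi(f)=f(B_1^+,\dots,B_n^+)v_0.
\]
Write $[a_1,\dots,a_k]=\sum_{\sigma\in S_k}\sgn(\sigma)a_{\sigma(1)}\cdots a_{\sigma(k)}$. For $A\in\mathbb E(\lambda)$ put
\begin{equation}
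w_A=\prod_{l=1}^{\lambda_1}\,[t_{A(1,l)},\dots,t_{A(\lambda'_l,l)}],
\qquad
\Omega_A=\sum_{\tau\in S_\lambda}\pi(w_{A^\tau}).
\end{equation}
Here the factor with $l=1$ stands on the left, and $S_\lambda=S_{\lambda_1}\times\dots\times S_{\lambda_n}$ acts by permuting entries within rows. For the filling $A(k,l)=k$ we write $w_\lambda$ and $\Omega_\lambda$, so that $\Omega_\lambda=\lambda!\,\pi(w_\lambda)$.

The following statement comprises Theorem~2.4, Proposition~3.3, Theorem~3.5 and Corollary~3.6 of \cite{BV}.

\begin{theo}
\label{main}
Let $n$ and $p$ be positive integers and let $\lambda\in\mathbb P$.
\begin{enumerate}
\item[(a)] If $\ell(\lambda)>p$, then $\Omega_\lambda=0$. If $\ell(\lambda)\le p$, then $\Omega_\lambda$ is a highest weight vector of weight $\lambda+\frac p2=(\lambda_1+\frac p2,\dots,\lambda_n+\frac p2)$ and generates a simple $\gl(n)$-module $V(\lambda+\frac p2)$. The module $L(p)$ is the direct sum of these submodules. In particular, each of its $\gl(n)$-highest weight vectors is a multiple of some $\Omega_\lambda$.
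\item[(b)] If $A\in\mathbb E(\lambda)$ and $\gamma_A$ is lower triangular, then
\begin{equation}
\label{two}
E^{\gamma_A}\Omega_\lambda=\frac{\lambda!}{\diag(\gamma_A)!}\,\Omega_A.
\end{equation}
\item[(c)] If $\ell(\lambda)\le p$, the vectors \eqref{two} with $A\in\mathbb Y(\lambda)$ form a basis for $V(\lambda+\frac p2)$. Taken over all such $\lambda$, they form a basis for $L(p)$.
\end{enumerate}
\end{theo}

\section{Proof of the basis theorem}
\label{sec3}

We work in $F$ and pass to $L(p)$ through $\pi$. After describing the kernel of $\pi$, we prove the three parts of Theorem~\ref{main} in turn.

\subsection{The free algebra and the Clifford algebra}

An $n\times n$ matrix $g$ acts on $F$ by the substitution $g\cdot t_j=\sum_ig_{ij}t_i$. We let $E_{ij}$ act on $F$ as the derivation $t_l\mapsto\delta_{jl}t_i$ plus the scalar $\frac p2\delta_{ij}$. Apart from this scalar, this is the differential of the action of $GL(n)$, so the two actions have the same submodules. If $i\ne j$ and $e_{ij}$ is the matrix unit, then $1+ae_{ij}$ acts as $\exp(aE_{ij})$.

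Let $U$ be the group of upper unitriangular matrices. The highest weight vectors of $F$ are the non-zero $U$-invariant elements that are homogeneous in each $t_i$. We use the following textbook facts about $F=\bigoplus_d(\C^n)^{\otimes d}$, see \cite[Lectures 14 and 15]{FH}. It is a direct sum of simple submodules. A simple submodule has exactly one highest weight vector up to a scalar, and the multidegree of that vector is a partition. Every highest weight vector generates a simple submodule.

Since the bracket is multilinear and alternating, each $[t_1,\dots,t_k]$ is $U$-invariant. Hence $w_\lambda$ is a highest weight vector of multidegree $\lambda$. It generates a simple submodule $W_\lambda\subset F$.

Let $\Cl_p$ be the complex Clifford algebra with generators $u_1,\dots,u_p$ and relations $\{u_a,u_b\}=2\delta_{ab}$. We identify $\R^p$ with the real span of the $u_a$, so that $\{x,y\}=2(x\cdot y)$ for $x,y\in\R^p$. The next lemma is the Clifford form of Green's ansatz \cite{Green,GM,BDV}. We include a proof.

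\begin{lemm}
\label{kernel}
The map $\pi$ is a surjective homomorphism of $\gl(n)$-modules. Moreover, $\pi(f)=0$ if and only if $f(x_1,\dots,x_n)=0$ in $\Cl_p$ for all $x_1,\dots,x_n\in\R^p$.
\end{lemm}

\begin{proof}
On $\Cl_p$-valued polynomials in the coordinates $x_{ia}$ of $x_1,\dots,x_n$, consider the operators $X_i=\sum_au_ax_{ia}$ and $D_i=\sum_au_a\partial_{ia}$. They satisfy
\[
\{X_i,X_j\}=2\sum_ax_{ia}x_{ja},\quad
\{D_i,D_j\}=2\sum_a\partial_{ia}\partial_{ja},\quad
\{X_i,D_j\}=2\sum_ax_{ia}\partial_{ja}+p\delta_{ij}.
\]
Taking commutators with $X_l$ and $D_l$ gives \eqref{rel} for $B_i^+=X_i$ and $B_i^-=D_i$. Also $D_i1=0$ and $E_{ij}1=\frac p2\delta_{ij}$. By the Poincar\'e--Birkhoff--Witt theorem, the submodule $M$ generated by $1$ consists of the functions $f(X)1=f(x_1,\dots,x_n)$ with $f\in F$. The map $f\mapsto f(X)1$ commutes with $\gl(n)$ because $[E_{ij},X_l]=\delta_{jl}X_i$. It remains to show that $M$ is simple, for then $M\cong L(p)$ with $v_0=1$.

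Declare the products $\prod x_{ia}^{m_{ia}}\,u_{a_1}\cdots u_{a_k}$ with $a_1<\dots<a_k$ to be orthogonal, with squared norm $\prod m_{ia}!$. For this Hermitian inner product $x_{ia}^*=\partial_{ia}$ and $u_a^*=u_a$, so $X_i^*=D_i$. The degree operator is $\sum_iE_{ii}-\frac{np}2$, so a non-zero submodule of $M$ contains some $v=f(X)1\neq0$ with $f$ homogeneous. It then contains $f(X)^*v$, which lies in the degree zero part $\C1$ of $M$. Since $\langle f(X)^*v,1\rangle=\langle v,v\rangle\neq0$, the submodule contains $1$ and equals $M$.
\end{proof}

\subsection{The vectors $\Omega_\lambda$}

Given $x_1,\dots,x_n\in\R^p$, let $y_j$ be the component of $x_j$ orthogonal to the span of $x_1,\dots,x_{j-1}$. We allow $y_j=0$, and $y_j^0$ always means $1$.

\begin{lemm}
\label{GS}
Let $f\in F$ be a highest weight vector of multidegree $\lambda$. There is a constant $c$ such that
\begin{equation}
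\label{mono}
f(x_1,\dots,x_n)=c\,y_1^{\lambda_1}\cdots y_n^{\lambda_n}\qquad\text{for all }x_1,\dots,x_n\in\R^p.
\end{equation}
For $f=w_\lambda$ this holds with $c=\pm\prod_l\lambda'_l!\neq0$.
\end{lemm}

\begin{proof}
We have $y_j=\sum_ig_{ij}x_i$ for some $g\in U$. Hence $f(y)=(g\cdot f)(x)=f(x)$. The $y_j$ are pairwise orthogonal, so they anticommute. Each word of $f$ therefore takes the value $\pm y_1^{\lambda_1}\cdots y_n^{\lambda_n}$ at $y$, with a sign that depends only on the word. This proves \eqref{mono}. The last claim follows from $[y_1,\dots,y_k]=k!\,y_1\cdots y_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a)]
If $\ell(\lambda)>p$, the monomial in \eqref{mono} is always zero, since one of the orthogonal vectors $y_1,\dots,y_{p+1}\in\R^p$ vanishes. If $\ell(\lambda)\le p$, it is invertible when $x_j=u_j$ for $j\le\ell(\lambda)$. By Lemma~\ref{kernel}, $\pi(w_\lambda)\ne0$ exactly when $\ell(\lambda)\le p$. In that case $\pi$ maps the simple module $W_\lambda$ isomorphically onto the module $V(\lambda+\frac p2)$ generated by $\Omega_\lambda$.

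By Lemmas~\ref{kernel} and~\ref{GS}, $\pi$ sends every highest weight vector of $F$ to a multiple of some $\pi(w_\lambda)$. The highest weight vectors generate the module $F$, and $\pi$ is surjective. Hence $L(p)$ is the sum of the $V(\lambda+\frac p2)$ with $\ell(\lambda)\le p$. These modules are simple and pairwise non-isomorphic, so the sum is direct.
\end{proof}

\subsection{A generating function for the vectors $\Omega_A$ and $E^{\gamma_A}\Omega_\lambda$}

Fix $\lambda\in\mathbb P$. From now on $\gamma$ and $\beta$ range over the finitely many exponent matrices of fillings of $\lambda$. Let $s_\gamma$ be the sum of the $w_A$ over all $A\in\mathbb E(\lambda)$ with $\gamma_A=\gamma$. These fillings form one $S_\lambda$-orbit, with stabilizers of order $\gamma!$. Thus
\begin{equation}
\label{orbit}
\Omega_A=\gamma_A!\,\pi(s_{\gamma_A}).
\end{equation}
In $w_\lambda$ each box of row $j$ carries the letter $t_j$, which a matrix $g$ replaces by $\sum_ig_{ij}t_i$. Writing $g^\gamma=\prod_{i,j}g_{ij}^{\gamma_{ij}}$, we get by multilinearity
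\begin{equation}
\label{gen}
g\cdot w_\lambda=\sum_{A\in\mathbb E(\lambda)}g^{\gamma_A}w_A=\sum_\gamma g^\gamma s_\gamma.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
Let $g$ be lower unitriangular. Then $g=\prod_{i>j}(1+g_{ij}e_{ij})$ with the factors ordered as in \eqref{Egamma}, because $e_{ij}e_{kl}=0$ for $j<i\le k$. So \eqref{gen} becomes
\[
\prod_{i>j}\exp(g_{ij}E_{ij})\,w_\lambda=\sum_{\gamma\text{ lower triangular}}\Big(\prod_{i>j}g_{ij}^{\gamma_{ij}}\Big)s_\gamma.
\]
A lower triangular $\gamma$ is determined by its entries below the diagonal, since its column sums are fixed. Comparing coefficients gives $E^\gamma w_\lambda=\big(\prod_{i>j}\gamma_{ij}!\big)s_\gamma$. Now apply $\lambda!\,\pi$ and use \eqref{orbit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(c)]
By \eqref{orbit} and the proof of (a), it suffices to show that the $s_{\gamma_T}$ with $T\in\mathbb Y(\lambda)$ form a basis for $W_\lambda$. The monomials $g^\gamma$ are linearly independent functions on $GL(n)$, so \eqref{gen} shows that the span of all the $s_\gamma$ is exactly $W_\lambda$. Define the height
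\[
\hgt(\gamma)=\sum_{i,j}ij\,\gamma_{ij},\qquad\text{so that}\qquad\hgt(\gamma_A)=\sum_{k,l}k\,A(k,l).
\]

\emph{Independence.} For $T\in\mathbb Y(\lambda)$ let $t_T$ be the word obtained by reading down the columns of $T$, from left to right. It has coefficient $1$ in $w_T$. If it occurs in $w_A$ with $A\neq T$, then $A$ arises from $T$ by permuting entries within columns. The columns of $T$ increase strictly, so $\hgt(\gamma_A)<\hgt(\gamma_T)$ by the rearrangement inequality. Hence $t_T$ has coefficient $1$ in $s_{\gamma_T}$, and occurs in another $s_\gamma$ only if $\hgt(\gamma)<\hgt(\gamma_T)$. When $\mathbb Y(\lambda)$ is ordered by height, the coefficients of these words in the proposed basis thus form a unitriangular matrix.

\emph{Spanning.} The classical formula $\dim W_\lambda=|\mathbb Y(\lambda)|$ would finish the proof, but we can also argue directly. Suppose that $\gamma$ is not the exponent matrix of a semistandard tableau. By descending induction on the height, it suffices to express $s_\gamma$ through the $s_\beta$ with $\hgt(\beta)>\hgt(\gamma)$.

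Let $A$ be the filling with weakly increasing rows and $\gamma_A=\gamma$. There are $j$ and $l$ with $m:=A(j,l)\ge A(j+1,l)$. Then
\begin{equation}
\label{excess}
N:=\sum_{i\ge m}\gamma_{ij}+\sum_{i\le m}\gamma_{i,j+1}\ \ge\ (\lambda_j-l+1)+l\ >\ \lambda_j.
\end{equation}
In \eqref{gen} substitute
\[
g_{ij}=\zeta_i+a_i,\qquad g_{i,j+1}=\zeta_i+b_i\qquad(1\le i\le n),
\]
where $a_i=0$ for $i\ge m$ and $b_i=0$ for $i\le m$. The other $a_i$ and $b_i$, the $\zeta_i$ and the remaining entries of $g$ are independent variables. Subtracting column $j$ of $g$ from column $j+1$ does not change $g\cdot w_\lambda$, since $w_\lambda$ is $U$-invariant. Afterwards the $\zeta_i$ occur only in column $j$. So $g\cdot w_\lambda$ has total degree at most $\lambda_j$ in the $\zeta_i$.

Expand $g^\gamma$, choosing the variable $a_i$ or $b_i$ from every factor that contains one. This gives a monomial with coefficient $1$ and degree $N$ in the $\zeta_i$. By \eqref{excess}, its coefficient in $\sum_\beta g^\beta s_\beta$ is zero. Hence $s_\gamma$ is a linear combination of those $s_\beta$, $\beta\ne\gamma$, for which this monomial occurs in $g^\beta$.

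Comparing degrees, such a $\beta$ agrees with $\gamma$ outside columns $j$ and $j+1$, and
\[
\beta_{ij}=\gamma_{ij}+d_i,\qquad\beta_{i,j+1}=\gamma_{i,j+1}-d_i,
\]
with $d_i\ge0$ for $i<m$ and $d_i\le0$ for $i>m$. The column sums give $\sum_id_i=0$, so $d_i\neq0$ for some $i\ne m$. Therefore
\[
\hgt(\beta)-\hgt(\gamma)=-\sum_ii\,d_i=\sum_i(m-i)d_i>0.\qedhere
\]
\end{proof}

\section{Raising operators}
\label{sec4}

The proof of Theorem~\ref{main} is complete. As a by-product, we use \eqref{mono} to recover the description of the highest weight vectors on which the Gel'fand--Zetlin basis of \cite[Theorem~4.10]{BV} is built.

Let $\mathbf p$ be the extremal projector of $\gl(n)$, see \cite{Molev}. On vectors of dominant weight in $L(p)$, it is the projection onto the span of the highest weight vectors along $\sum_{i>j}E_{ij}L(p)$. This projection is orthogonal for the inner product in the proof of Lemma~\ref{kernel}, because $E_{ij}^*=E_{ji}$. With $h_i=E_{ii}-i+1$, the raising operators of \cite{BV} are
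\[
z_j^+=\mathbf pB_j^+(h_1-h_j)\cdots(h_{j-1}-h_j).
\]

\begin{prop}
If $\lambda\in\mathbb P$ and $\ell(\lambda)\le p$, then $(z_n^+)^{\lambda_n}\cdots(z_1^+)^{\lambda_1}v_0$ is a non-zero multiple of $\Omega_\lambda$.
\end{prop}

\begin{proof}
Let $\mu\in\mathbb P$ have length $j$ with $1\le j\le p$, and let $\nu$ be obtained by removing a box from row $j$. By induction it suffices to show that $z_j^+\Omega_\nu$ is a non-zero multiple of $\Omega_\mu$. The factors $h_i-h_j$ act on $\Omega_\nu$ by positive scalars. So we need only show that $\langle B_j^+\Omega_\nu,\Omega_\mu\rangle=\langle\Omega_\nu,D_j\Omega_\mu\rangle$ is non-zero.

Put $k=\mu_j$ and $Y=y_1^{\mu_1}\cdots y_{j-1}^{\mu_{j-1}}$. By Lemma~\ref{GS}, $\Omega_\mu$ and $\Omega_\nu$ are non-zero multiples of $y_j^kY$ and $y_j^{k-1}Y$. Fix linearly independent $x_1,\dots,x_{j-1}$. Then $Y$ is constant, and $y_j$ is the orthogonal projection of $x_j$ onto a fixed subspace of dimension $q=p-j+1\ge1$. From $y_j^2=|y_j|^2$, $D_j|y_j|^2=2y_j$ and $D_jy_j=q$ we get
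\[
D_jy_j^k=\begin{cases}k\,y_j^{k-1},&k\text{ even},\\(k-1+q)\,y_j^{k-1},&k\text{ odd}.\end{cases}
\]
Independent tuples are dense, so $D_j\Omega_\mu$ is a non-zero multiple of $\Omega_\nu$.
\end{proof}

The Gel'fand--Zetlin basis of \cite{BV} is obtained by applying the classical lowering operators of $\gl(n)$, see \cite[Section~2]{Molev}, to these vectors.

\section{Example: $n=3$ and $\lambda=(2,1,0)$}
\label{sec5}

We follow the proof through one case, with $p\ge2$. Here $w_\lambda=[t_1,t_2]t_1$, and Lemma~\ref{GS} reads
\[
[x_1,x_2]x_1=-2y_1^2y_2=2(x_1\cdot x_2)x_1-2|x_1|^2x_2.
\]
This function would vanish identically for $p=1$.

There are three fillings with increasing rows and entries $1,2,3$:
\[
\ytableausetup{centertableaux,smalltableaux}
A_1=\ytableaushort{23,1}\,,\qquad A_2=\ytableaushort{13,2}\,,\qquad A_3=\ytableaushort{12,3}\,.
\]
Their heights are $7$, $8$ and $9$, and the last two are semistandard. For lower unitriangular $g$ we have
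\[
g\cdot w_\lambda=[t_1+g_{21}t_2+g_{31}t_3,\ t_2+g_{32}t_3]\,(t_1+g_{21}t_2+g_{31}t_3).
\]
The coefficients of $g_{31}$ and of $g_{21}g_{32}$ give two instances of \eqref{two}:
\begin{align*}
E_{31}\Omega_\lambda&=2\big([B_1^+,B_2^+]B_3^++[B_3^+,B_2^+]B_1^+\big)v_0=2\Omega_{A_2},\\
E_{21}E_{32}\Omega_\lambda&=2\big([B_1^+,B_3^+]B_2^++[B_2^+,B_3^+]B_1^+\big)v_0=2\Omega_{A_3}.
\end{align*}
For $A_1$, the spanning argument has $j=l=1$ and $m=2$. The vanishing of the coefficient of $\zeta_1\zeta_2\zeta_3$ gives $\Omega_{A_1}=-\Omega_{A_2}-\Omega_{A_3}$.

\end{document}
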